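\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[linktocpage=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nb}{\bar n}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE \bf Moduli Bounds from Causality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\begin{abstract}
\noindent
The lightest Kaluza--Klein graviton, with mass $m_1$, is known to couple to a scalar with $(m_{\rm sc}/m_1)^2\leq 4/3$, and any heavier one, with mass $m_n$, to a scalar with $(m_{\rm sc}/m_n)^2<36/25$. The existing proofs assume that all spins are at most 2, that the cubic vertices have at most two derivatives, and that the amplitude grows at most like $E^2$ at fixed angle. We prove both bounds in four dimensions without these three assumptions. We require instead that the tree amplitude grow at most like $s^2$ in the Regge limit and give no time advance at short distances. These conditions are strictly weaker than $E^2$ growth. They force the cubic vertices to take their Kaluza--Klein form, and they allow an $E^4$ term only with the sign that makes the scalars lighter.
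\end{abstract}

\tableofcontents

\section{Introduction}

Compact extra dimensions leave two characteristic traces in four dimensions: a tower of massive spin-2 particles, the Kaluza--Klein (KK) gravitons, and scalar moduli that describe the size and shape of the compact space. The moduli mediate forces that have not been seen, so realistic models include a mechanism that gives them a mass, such as that of \cite{GW}. It is natural to ask whether such a mechanism can lift all of the scalars far above the KK scale.

Mirbabayi and Villadoro found numerical evidence that it cannot \cite{MV}. They proposed that the lightest massive spin-2 particle, with mass $m_1$, always couples to a scalar whose mass obeys
\be \left(\frac{m_{\rm sc}}{m_1}\right)^2\leq \frac43\,. \label{bound1}\ee
Bertucci, Bonifacio and Hinterbichler \cite{BBH} proved this using the sum rules of \cite{BH}. They also showed that any massive spin-2 particle, with mass $m_n$, couples to a scalar with
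\be \left(\frac{m_{\rm sc}}{m_n}\right)^2< \frac{36}{25}\,. \label{bound2}\ee
Sethi and Yan have since extended the bounds to other dimensions and to (anti) de Sitter space, and have included parity-odd vertices \cite{SY}.

All of these results assume that the exchanged particles have spin at most 2, that the cubic vertices have at most two derivatives, and that the four-point amplitude grows at most like $E^2$ at fixed angle. These are properties of two-derivative gravity in higher dimensions, rather than consistency conditions. They leave open the possibility that higher-derivative interactions, or particles of higher spin, could stabilize the moduli more strongly. The growth assumption in particular cannot simply be discarded. A radion mass of any size can be put in by hand at the price of $E^4$ growth \cite{Chivukula}, so an argument that allows such growth needs a new ingredient.

We will show that causality supplies this ingredient. We consider the tree-level elastic amplitude of an interacting massive spin-2 particle in four-dimensional flat space. The exchanged spins and the number of derivatives can have any finite upper bound, and parity need not be conserved. We impose two conditions, which are stated precisely in Section~\ref{sec:conditions}:
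\begin{itemize}
\item[(C1)] The amplitude grows at most like $s^2$ at fixed $t$. This is the classical Regge growth condition of \cite{CRG}.
\item[(C2)] Wave packets of small transverse width $\sigma$ do not suffer a time advance that grows like $1/\sigma^2$ or faster. This is a weak form of the condition of \cite{CEMZ}.
\end{itemize}
Our main result is that \emph{(C1) and (C2) imply the bounds \eqref{bound1} and \eqref{bound2}}. Both conditions follow from $E^2$ growth alone, so the result contains that of \cite{BBH}. They also admit amplitudes that grow like $E^4$.

The proof shows that the only surviving cubic vertices are the Einstein--Hilbert vertex for spin-2 exchange and a non-derivative vertex, with coupling $c_I$, for each scalar. The first two sum rules of \cite{BH} continue to hold. The third acquires a new term $C$, the coefficient of $s^2/4$ in helicity-0 scattering after the $t$-channel poles are subtracted, and causality requires $C\geq0$. For the lightest massive spin-2 particle, in units where $m_1=1$, we obtain
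\be \frac{\sum_I c_I^2\, m_I^2}{\sum_I c_I^2}\leq \frac43-\frac{9C}{2\sum_I c_I^2}\,. \label{bound3}\ee
A causal departure from $E^2$ growth can therefore only strengthen the bound.

The argument builds on several known ideas. Time advances were used in \cite{HJR,BHJR} to show that the cubic vertices of a massive spin-2 particle with itself and with the graviton have the Einstein--Hilbert form, and \cite{BHJR} suggested that this persists when more spin-2 particles are added. Regge growth was used in \cite{KPQ} to exclude an isolated massive spin-2 particle coupled to gravity, and was studied for several such particles in \cite{Quirant}. The sign of $C$ is a positivity condition of the type introduced in \cite{Adams}. Our sum rules come from a superconvergence relation of the kind that \cite{KKSZ} interpreted in terms of gravitational shocks, which we implement with a complex momentum shift \cite{BCFW}. What is new is the use of these tools to derive the KK sum rules, and hence the scalar mass bounds, for a general spectrum with general vertices. The derivation is analytic and does not require a list of cubic or quartic interactions.

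\section{Massive spin-2 scattering in the Regge limit}

Let $h$ be a real massive spin-2 field with mass $m_\star$. We use the mostly plus signature, set $m_\star=1$, and write $x_X$ for the squared mass of a particle $X$.

We study the tree amplitude $\A$ for $hh\to hh$, built from local, Lorentz-invariant, Hermitian vertices. It consists of a polynomial contact term and the $s$-, $t$- and $u$-channel exchanges of real bosons $X$ with positive norm and $x_X\geq 0$. An $s$-channel diagram is a polynomial in the momenta and polarizations divided by $x_X-s$. On the pole, its numerator is the product of two on-shell $hhX$ vertices, summed over the physical polarizations of $X$. The other channels are similar, and the vertices of massless particles are gauge invariant on shell. We assume the following:
\begin{itemize}
\item At least one on-shell $hhX$ vertex is non-zero. This is automatic if $h$ couples to gravity.
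\item The spins and the numbers of derivatives have some finite upper bound.
\item If there are infinitely many $X$, their spectrum is discrete and their couplings fall off fast enough with mass that the expansions at large energy and large momentum transfer can be done term by term. All statements about growth refer to these expansions.
\end{itemize}

\subsection{Cubic vertices on the light front}

Fix null vectors $n$ and $\nb$ with $n\cdot\nb=-1$. We call a vector $k$ transverse if it is orthogonal to both, and we write $k_\pm=k^1\pm ik^2$. Any polarization vector of a particle with mass $m$ and momentum $p$, where $n\cdot p\neq0$, can be written as
\be
\epsilon=e-\frac{e\cdot p}{n\cdot p}\,n+\ell\left(\frac{p}{m}+\frac{m\,n}{n\cdot p}\right),\qquad \ell=m\,\frac{n\cdot\epsilon}{n\cdot p}\,, \label{labels}
\ee
with $e$ transverse. For a massless particle the $\ell$ term is absent. We call $(e,\ell)$ the labels of $\epsilon$. Since $\epsilon^2=e^2+\ell^2$, they are components in an orthonormal basis. We write tensor polarizations as powers of a null $\epsilon$, and we use an orthonormal basis of light-front helicity states $|\lambda\rangle$ that diagonalizes the rotations of $e$. The labels are unchanged by boosts in the plane of $n$ and $\nb$, and by the null rotations that fix $n$.

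Consider a vertex in which a particle $(m,p,\epsilon)$ turns into a particle $(m',p',\epsilon')$ by absorbing a third particle of mass $m''$ and spin $J$. Take the polarization vector of the third particle to be $n$, so that $n\cdot p=n\cdot p'$. By the symmetries just mentioned, the vertex is $(n\cdot p)^J$ times a function of the labels and of the transverse part $k$ of $p'-p$. This function is polynomial in $k$. On shell we have $k^2=-m''^2$, so rotational invariance makes its matrix element for $\lambda\to\lambda'$ a constant times $k^{[\lambda-\lambda']}$, where
\be
k^{[j]}=(ik_+)^j\quad (j\geq0),\qquad k^{[j]}=(ik_-)^{-j}\quad (j<0).
\ee
By Hermiticity, the reverse transition has the complex conjugate constant. These constants determine the vertex, since a generic on-shell configuration can be brought to this form by a complex Lorentz transformation.

We describe the $hhX$ vertex in this way twice. Taking the third particle to be $X$ gives a matrix $V_X$ for the transition $h\to h$. Taking it to be one of the $h$ gives a matrix $U_X$ for the transition $h\to X$:
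\be
\langle\lambda'|V_X(k)|\lambda\rangle=v_{X,\lambda'\lambda}\,k^{[\lambda-\lambda']},\qquad
\langle\lambda'|U_X(k)|\lambda\rangle=f_{X,\lambda'\lambda}\,k^{[\lambda-\lambda']}. \label{VU}
\ee
The matrix $v_X$ is Hermitian. We say that an entry flips helicity if $\lambda'\neq\lambda$.

An important example is the Einstein--Hilbert vertex $Y^2$, which is symmetric in the three particles. Here $Y$ is the Yang--Mills vertex,
\be
Y=(\epsilon\cdot\epsilon')(n\cdot p)-(n\cdot\epsilon)(\epsilon'\cdot p)-(n\cdot\epsilon')(\epsilon\cdot p').
\ee
Let $\kappa=(m^2+m'^2-m''^2)/(2mm')$. From \eqref{labels} we find
\begin{gather}
\epsilon\cdot p'=e\cdot k+\ell(m-\kappa m'),\qquad \epsilon'\cdot p=-e'\cdot k+\ell'(m'-\kappa m),\nonumber\\
\epsilon\cdot\epsilon'=e\cdot e'+\frac{\ell'}{m'}\,e\cdot k-\frac{\ell}{m}\,e'\cdot k+\ell\ell'\left(\frac{m}{m'}+\frac{m'}{m}-\kappa\right),
\end{gather}
and therefore
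\be
Y=(n\cdot p)\left(e\cdot e'+\kappa\,\ell\ell'\right). \label{Y}
\ee
The vertex $Y^2$ thus has no helicity flips, and its diagonal entries are
\be
P_{\pm2}(\kappa)=1,\qquad P_{\pm1}(\kappa)=\kappa,\qquad P_0(\kappa)=\frac{1+2\kappa^2}{3}\,. \label{P}
\ee
For $V_X$ we have $\kappa=1-x_X/2$, and for $U_X$ we have $\kappa=\sqrt{x_X}/2$. If $X$ is massless, then $U_X$ has only the entries with $\lambda=\pm2$.

\subsection{The Regge expansion}

For the process $12\to34$ we take
\begin{align}
p_1&=\omega n+K+\frac q2+\frac{1+K^2+q^2/4}{2\omega}\,\nb\,, & p_3&=p_1-q,\nonumber\\
p_2&=\nb-\frac q2+\frac{1+q^2/4}{2}\,n\,, & p_4&=p_2+q, \label{kin}
\end{align}
where $q$ and $K$ are transverse and $K\cdot q=0$. Then $t=-q^2$ and $s=2\omega+O(1)$. We label particles 2 and 4 using $n$, and particles 1 and 3 using $\nb$. The helicity states of 1 and 3 are defined by the rotation through $\pi$ that exchanges $n\leftrightarrow\nb$ and $k_+\leftrightarrow k_-$. At $K=0$ we expand
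\be
\A=\sum_r \omega^r F_r(q), \label{regge}
\ee
where each $F_r$ is a matrix on the spin space of the two particles.

The leading term of this expansion is the same for every $K$, real or complex. To see this, note that configurations with the same $s$ and $t$ are related by a Lorentz transformation, and that at large $\omega$ the labels become Lorentz invariants. For particle 2 we have $p_1/\omega\to n$, so up to $O(1/\omega)$ its labels are fixed by
\be
\frac{\epsilon_2\cdot p_1}{p_2\cdot p_1}\,,\qquad \epsilon_2\cdot q\,,\qquad \frac{\varepsilon_{\mu\nu\rho\sigma}\epsilon_2^\mu p_2^\nu q^\rho p_1^\sigma}{p_2\cdot p_1}\,.
\ee
The same holds for the other particles. Changing $K$ is therefore equivalent, in every diagram, to changing $\omega$ by $O(1)$ and the labels by $O(1/\omega)$.

The contact term and the $s$- and $u$-channel diagrams contribute polynomials in $q$ to each $F_r$. In a $t$-channel residue, we can sum over polarizations of $X$ with definite boost weight. The $(1,3)$ vertex depends on $\omega$ only through a boost, so for spin $J$ the highest power is $\omega^J$. It comes from the polarization $\nb$ at the $(1,3)$ vertex and $n$ at the $(2,4)$ vertex. If no exchanged spin exceeds $J$, it follows that $F_r$ is a polynomial for $r>J$, and that
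\be
F_J(q)=(-1)^J\sum_{X\text{ of spin }J}\frac{\bar V_X(-q)\otimes V_X(q)}{q^2+x_X}+\text{polynomial}, \label{FJ}
\ee
where $\bar V_X$ is $V_X$ with $q_+\leftrightarrow q_-$.

Consider the entry of \eqref{FJ} in which particle 2 goes from $\lambda$ to $\lambda'$ and particle 1 goes from $\lambda'$ to $\lambda$, with $j=\lambda-\lambda'\geq0$. By Hermiticity and rotational invariance, it equals
\be
q_+^{2j}\left[(-1)^J\sum_{X\text{ of spin }J}\frac{|v_{X,\lambda'\lambda}|^2}{q^2+x_X}+\text{polynomial in }q^2\right]. \label{entry}
\ee
The terms in the sum cannot cancel against each other or against the polynomial. This gives a fact that we will use several times:
\be
\text{if \eqref{entry} is $o(|q|^{2j-2})$ at large $q$, then $v_{X,\lambda'\lambda}=0$ for every $X$ of spin $J$.} \label{fact}
\ee

\subsection{The causality conditions}\label{sec:conditions}

The first condition is
\be
F_r=0\quad\text{for } r\geq3. \tag{C1}
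\ee
We then write $F=F_2$. In the eikonal approximation, the time delay of two particles in a spin state $\chi$ is proportional to the Fourier transform of $\langle\chi|F|\chi\rangle$ \cite{CEMZ}. For Gaussian wave packets with width $\sigma$ and transverse separation $b$, it is measured by the real quantity
\be
\Delta_\chi(\sigma,b)=\int_{|q|>1}d^2q\; e^{iq\cdot b-\sigma^2q^2/2}\,\langle\chi|F(q)|\chi\rangle .
\ee
The cut at $|q|=1$ removes the infrared divergence due to a massless graviton. Any other fixed cut would change $\Delta_\chi$ by an amount that stays bounded as $\sigma\to0$. Our second condition is that, for every product state $\chi=\chi_1\otimes\chi_2$ and every transverse vector $\beta$,
\be
\liminf_{\sigma\to0}\;\sigma^2\Delta_\chi(\sigma,\sigma\beta)\geq0. \tag{C2}
\ee
This is weaker than forbidding all time advances. In an effective theory with cutoff $\Lambda$, the limit should be understood as $m_\star\ll1/\sigma\ll\sqrt s\ll\Lambda$.

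Both conditions hold whenever the amplitude grows more slowly than $E^4$ at fixed angle, for all polarizations. At fixed angle we have $\omega\sim E^2$ and $q\sim E$. Each order in $E$ is a homogeneous function of $(\sqrt\omega,q)$, and expanding it in $q^2/\omega$ gives the terms of that total degree in the large-$q$ expansion of \eqref{regge}. Growth slower than $E^4$ therefore implies $F_r=o(|q|^{4-2r})$. If the highest exchanged spin were $J\geq3$, then \eqref{fact} would make all the spin-$J$ vertices vanish, so there is no such spin. The $F_r$ with $r\geq 3$ are then polynomials that vanish at infinity, which gives (C1). Finally $F\to0$ at large $q$, so the limit in (C2) is zero.

The hypotheses of \cite{BBH} also guarantee a non-zero cubic vertex, as explained there, so they are a special case of ours.

\section{Sum rules from causality}

From now on we assume only (C1) and (C2). We first use the $t$-channel poles to fix the vertices with spin $\geq2$. We then use the $s$- and $u$-channel poles to fix the remaining vertices and obtain the sum rules.

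\subsection{Exchanges with spin 2 and higher}

If the highest exchanged spin were $J\geq3$, then (C1) and \eqref{fact} would make all the spin-$J$ vertices vanish. Hence every particle that couples to $hh$ has spin $\leq2$, and $F$ is given by \eqref{FJ} with $J=2$.

Next we show that $F(q)$ tends to a constant matrix at large $q$. Suppose that $\langle\chi|F|\chi\rangle$ does not tend to zero for some product state $\chi$. Let $H(q)$ be its leading term, which is homogeneous of some degree $\nu\geq0$. As $\sigma\to0$,
\be
\sigma^{2+\nu}\Delta_\chi(\sigma,\sigma\beta)\to\int d^2q\;e^{iq\cdot\beta}\,e^{-q^2/2}H(q),
\ee
and (C2) requires this to be non-negative for all $\beta$. If a bounded integrable function has a non-negative Fourier transform, then that transform is integrable, as one sees by integrating it against increasingly wide Gaussians. The function therefore agrees almost everywhere with a continuous function whose modulus is largest at the origin, where it is non-negative. For $e^{-q^2/2}H(q)$ this is only possible if $\nu=0$ and $H$ is a positive constant.

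The projectors onto product states span all matrices, so $F(q)$ has a limit $M$. This limit is rotationally invariant and non-negative in product states. Its diagonal helicity entries thus obey
\be
M_{\mu\lambda}\equiv\langle\mu,\lambda|M|\mu,\lambda\rangle\geq0,\qquad M_{\mu\lambda}=M_{\lambda\mu}, \label{Mpos}
\ee
where the second relation is Bose symmetry. For $j\geq1$ the entry \eqref{entry} depends on the direction of $q$, so its limit must be zero. By \eqref{fact}, $V_X$ then has no helicity flips for any spin-2 particle $X$.

We now show that such a vertex is a multiple of $Y^2$. A diagonal $V_X$ is a combination of the five functions $(e_\pm e'_\mp)^2$, $e_\pm e'_\mp\ell\ell'$ and $(\ell\ell')^2$ of the null labels. Exchanging the two $h$ sends $(p,p')\to(-p',-p)$, which leaves $q=p'-p$ fixed and acts on the labels as $(e,\ell)\leftrightarrow(e',-\ell')$. Bose symmetry thus makes $V_X$ symmetric under $e\leftrightarrow e'$, so it is a quadratic form in $e\cdot e'$ and $\ell\ell'$. Using \eqref{labels} and \eqref{Y}, the full vertex can be written as
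\be
g\,Y^2+g'\,\frac{YZ}{n\cdot p}+g''\,\frac{Z^2}{(n\cdot p)^2}\,,\qquad Z=(n\cdot\epsilon)(n\cdot\epsilon'). \label{three}
\ee
By Lorentz invariance, this holds for every null polarization vector $n$ of $X$ with $n\cdot p\neq0$. There are two cases:
\begin{itemize}
\item If $X$ is massless, the vertex must be invariant under $n\to n+\tau q$. This leaves $Y$ and $n\cdot p$ unchanged, while $Z$ grows like $\tau^2$. Hence $g''=g'=0$.
\item If $X$ is massive, take $p$ and $p'$ linearly independent. The conic of null vectors orthogonal to $q$ contains a point with $n\cdot p=0$, and locality requires \eqref{three} to be finite there. Since $Z$ does not vanish identically at this point, $g''=0$. Nor does $Y=(n\cdot\epsilon)(\epsilon'\cdot q)-(n\cdot\epsilon')(\epsilon\cdot q)$. If it did, then for some constant $\alpha$ the vector $q-\alpha n$ would be orthogonal to every $\epsilon$ and every $\epsilon'$. It would then be parallel to both $p$ and $p'$, and so zero, which contradicts $q^2\neq0$. Hence $g'=0$.
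\end{itemize}

We label the spin-2 particles by an index $a$, which includes $h$ itself and the massless graviton if there is one. We have shown that their vertices are $g_aY^2$, with $g_a$ real, and that
\be
F(q)=\sum_a\frac{V_a\otimes V_a}{q^2+x_a}+M,\qquad V_a=g_a\left[e\cdot e'+\left(1-\frac{x_a}{2}\right)\ell\ell'\right]^2. \label{F}
\ee

\subsection{A superconvergence relation}

Now choose $K$ in \eqref{kin} to be complex, with $K^2=-1-q^2/4$. Then
\be
p_1=\omega n+k_1,\qquad p_3=\omega n-k_2,\qquad k_{1,2}=\frac q2\pm K,\qquad k_1^2=k_2^2=-1.
\ee
Define
\be
\xi=-k_{1+}k_{2-},\qquad \eta=\frac{\xi+\xi^{-1}}{2}=-k_1\cdot k_2 .
\ee
The Mandelstam invariants are
\be
s=1-\eta+2\omega,\qquad u=1-\eta-2\omega,\qquad t=2+2\eta .
\ee
Since $n$ is orthogonal to both $p_1$ and $p_3$, we can take $\epsilon_1=\epsilon_3=n$. Let $\A_\lambda(\omega)$ be the amplitude with these polarizations and with particles 2 and 4 both in the helicity state $\lambda$. We compute its $\omega^{-2}$ term in two ways.

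The first way uses the poles. The momenta are linear in $\omega$ and the polarizations are constant, so $\A_\lambda$ is a polynomial in $\omega$ plus the $s$- and $u$-channel poles. At an $s$-channel pole, particle 2 absorbs $k_1$ to become $X$ and then absorbs $k_2$. At a $u$-channel pole the order is reversed. Both vertices are given by $U_X$ in \eqref{VU}, and $k_1^{[j]}k_2^{[-j]}=\xi^j$, so
\be
\A_\lambda=\sum_{X,\lambda'}|f_{X,\lambda'\lambda}|^2\left[\frac{\xi^{\lambda-\lambda'}}{x_X-s}+\frac{\xi^{\lambda'-\lambda}}{x_X-u}\right]+\text{polynomial in }\omega .
\ee
The coefficient of $\omega^{-2}$ is
\be
-\frac14\sum_{X,\lambda'}|f_{X,\lambda'\lambda}|^2\,(x_X-1+\eta)\left(\xi^{\lambda-\lambda'}+\xi^{\lambda'-\lambda}\right). \label{way1}
\ee

The second way uses the Regge limit. With respect to $\nb$, the labels of $\epsilon_1$ and $\epsilon_3$ are $(-k_1,1)/\omega$ and $(k_2,1)/\omega$. The amplitude is quadratic in each of them, and its leading Regge term is $\omega^2F$ for any $K$. The coefficient of $\omega^{-2}$ in $\A_\lambda$ is therefore \eqref{F}, evaluated on the labels $(-k_1,1)$ and $(k_2,1)$.

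On these labels $V_a=g_a(1-x_a/2+\eta)^2$, while $q^2+x_a=-2(1-x_a/2+\eta)$, so the $t$-channel poles cancel. For the constant term, rotational invariance implies that only the entries $M_{\mu\lambda}$ contribute. Each is weighted by the helicity-$\mu$ part of the overlap of the two polarization tensors,
\be
(1+\eta)^2=\frac14\sum_{\mu=-2}^{2}\binom{4}{2+\mu}\xi^{\mu}.
\ee
The helicity-$\mu$ part is the term in $\xi^\mu$, up to a choice of sign for $\mu$ that will play no role. Equating the result with \eqref{way1} gives
\begin{align}
&\frac12\sum_{X,\lambda'}|f_{X,\lambda'\lambda}|^2\,(x_X-1+\eta)\left(\xi^{\lambda-\lambda'}+\xi^{\lambda'-\lambda}\right)
+\frac12\sum_{\mu}\binom{4}{2+\mu}M_{\mu\lambda}\,\xi^\mu\nonumber\\
&\hspace{4cm}=\sum_a g_a^2\,P_\lambda\!\left(1-\frac{x_a}{2}\right)\left[1-\frac{x_a}{2}+\eta\right]. \label{master}
\end{align}
Both sides are Laurent polynomials in $\xi$, and they agree for all $t<0$, so they agree coefficient by coefficient.

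\subsection{Solving the relation}

Fix $\lambda$, and let $j$ be the largest value of $|\lambda-\lambda'|$ for which some $f_{X,\lambda'\lambda}$ is non-zero. If $j\geq1$, the coefficient of $\xi^{j+1}$ is strictly positive in the first sum of \eqref{master}, non-negative in the second sum by \eqref{Mpos}, and zero on the right-hand side. This is impossible, so no $U_X$ has helicity flips. The coefficients of $\xi^{\pm2}$ then give $M_{\pm2,\lambda}=0$ for all $\lambda$, and by symmetry $M_{\lambda,\pm2}=0$. We now take the helicities in turn, using \eqref{P} for the spin-2 particles.

For $\lambda=\pm2$, only the spin-2 particles contribute, with $f=g_a$. The terms in $\eta$ cancel, and the constant term gives
\be
\sum_a g_a^2\,(3x_a-4)=0. \label{first}
\ee

For $\lambda=\pm1$, the spin-2 particles have $f=g_a\sqrt{x_a}/2$, and vectors, labeled by $i$, can also contribute. The coefficients of $\xi$ and $\xi^{-1}$ give
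\be
\sum_i|f_{i,\lambda\lambda}|^2+4M_{\mu\lambda}=\sum_ag_a^2\left(1-\frac{x_a}{2}-\frac{x_a}{4}\right)=0,\qquad \mu=\pm1,
\ee
where we used \eqref{first}. Both terms on the left are non-negative, so both vanish. The constant term now gives
\be
3M_{0\lambda}=\sum_ag_a^2\left[\left(1-\frac{x_a}{2}\right)^2-\frac{x_a(x_a-1)}{4}\right]=0,
\ee
again by \eqref{first}. The only diagonal entry of $M$ that remains is
\be
C\equiv M_{00}\geq0.
\ee

For scalars and vectors, only $f_{X,00}$ can now be non-zero. A massless vector has no helicity-0 state, so it decouples. For a massive vector, \eqref{labels} shows that the vertex would be proportional to $(n\cdot\epsilon)^2(n\cdot\epsilon')/(n\cdot p)$. This has a pole at $n\cdot p=0$, so massive vectors decouple as well. For a scalar $I$, the vertex is $c_I(n\cdot\epsilon)^2$, which is the non-derivative coupling $c_I(\epsilon_1\cdot\epsilon_2)^2$. The $\ell\ell$ component of the unit helicity-0 tensor is $\sqrt{2/3}$, so $|f_{I,00}|^2=2c_I^2/3$.

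For $\lambda=0$, the massive spin-2 particles have $f=g_a(2+x_a)/6$, and the massless graviton has $f=0$. The coefficient of $\eta$ and the constant term of \eqref{master} give
\begin{align}
\frac23\sum_Ic_I^2+\sum_{x_a>0}g_a^2\,\frac{(2+x_a)^2}{36}&=\sum_ag_a^2\left(1-\frac{2x_a}{3}+\frac{x_a^2}{6}\right), \label{norm}\\
\frac23\sum_I(x_I-1)c_I^2+\sum_{x_a>0}g_a^2\,\frac{(x_a-1)(2+x_a)^2}{36}+3C&=\sum_ag_a^2\left(1-\frac{x_a}{2}\right)\left(1-\frac{2x_a}{3}+\frac{x_a^2}{6}\right). \label{energy}
\end{align}
Write $g_0^2$ for the sum of $g_a^2$ over massless spin-2 particles. Multiplying \eqref{norm} by 9, and the sum of \eqref{norm} and \eqref{energy} by 9, we get
\begin{align}
6\sum_Ic_I^2&=g_0^2+\sum_ag_a^2\left(8-7x_a+\frac54x_a^2\right),\\
6\sum_Ix_Ic_I^2+27C&=\sum_ag_a^2\left(18-\frac{35}{2}x_a+5x_a^2-x_a^3\right).
\end{align}
Using \eqref{first} to remove the constant terms, we arrive at the sum rules
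\begin{subequations}\label{rules}
\begin{align}
\sum_ag_a^2\,(3x_a-4)&=0, \label{ra}\\
6\sum_Ic_I^2&=g_0^2+\frac14\sum_ag_a^2\,x_a(5x_a-4), \label{rb}\\
6\sum_Ix_Ic_I^2+27C&=\sum_ag_a^2\,x_a(x_a-1)(4-x_a),\qquad C\geq0. \label{rc}
\end{align}
\end{subequations}
For $C=0$ these are the sum rules of \cite{BH}. In the notation of \cite{BBH}, $b_1=g_0$, $c_{1,\mathcal I}=c_I$, $a_2$ is the $g_a$ of $h$ itself, and $e_{5,a}=2g_a$ for the other massive spin-2 particles.

\section{Scalar mass bounds from causality}

The bounds now follow by taking the linear combinations of sum rules found in \cite{BBH} and keeping track of $C$.

First, \eqref{ra} and \eqref{rb} give
\be
6\sum_Ic_I^2=g_0^2+\frac14\sum_ag_a^2\left(5x_a^2-7x_a+4\right).
\ee
The quadratic is positive for all $x_a$. If every $g_a$ vanished, then so would every $c_I$, and there would be no cubic vertex at all. Hence some $g_a$ and some $c_I$ are non-zero.

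Next, let $h$ be the lightest massive spin-2 particle. Subtracting $4/3$ times \eqref{rb} from \eqref{rc}, and using \eqref{ra}, gives
\be
6\sum_I\left(x_I-\frac43\right)c_I^2+27C+\frac{4}{27}g_0^2+\sum_{x_a>0}g_a^2\left(x_a-\frac43\right)^2\left(x_a-\frac23\right)=0.
\ee
Every massive spin-2 particle has $x_a\geq1$, so the last three terms are non-negative. Dropping the last two gives \eqref{bound3}. In particular, some scalar with $c_I\neq0$ has $x_I\leq4/3$, which proves \eqref{bound1}. The inequality is strict if $h$ couples to gravity or if $C>0$.

Now let $h$ be any massive spin-2 particle. Subtracting $36/25$ times \eqref{rb} from \eqref{rc} gives
\be
6\sum_I\left(x_I-\frac{36}{25}\right)c_I^2+27C+\frac{36}{25}g_0^2+\sum_ag_a^2\,x_a\left(x_a-\frac85\right)^2=0.
\ee
If all the coupled scalars had $x_I\geq36/25$, every term would have to vanish. Then $g_0=0$ and $x_a=8/5$ whenever $g_a\neq0$, which contradicts \eqref{ra}. This proves \eqref{bound2}.

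The sum rules also bound $C$ from above. Since $(x-1)(4-x)\leq9/4$, equations \eqref{rc} and \eqref{ra} give
\be
0\leq C\leq\frac19\sum_ag_a^2 .
\ee
The new term can therefore be no stronger than the interactions among the spin-2 particles.

Lastly, we show that our conditions are strictly weaker than $E^2$ growth and that (C2) cannot be omitted. Start from any amplitude with $E^2$ growth, and replace $x_I$ by $x_I+\delta_I$ in the scalar propagators, with $\delta_I$ bounded and everything else held fixed. The amplitude changes by
\be
\sum_Ic_I^2\,(\epsilon_1\cdot\epsilon_2)^2(\epsilon_3\cdot\epsilon_4)^2\left[\frac{1}{x_I+\delta_I-s}-\frac{1}{x_I-s}\right]+\text{crossed terms}. \label{shift}
\ee
In the Regge limit $\epsilon_1\cdot\epsilon_2\simeq-\omega\ell_1\ell_2$, and similarly for the other pairs in the $s$ and $u$ channels. Each of these two channels contributes $-\frac14\omega^2(\ell_1\ell_2\ell_3\ell_4)^2\sum_I\delta_Ic_I^2$, while the $t$ channel is $O(\omega^0)$. The new amplitude thus obeys (C1), and $M$ is $C$ times the projector onto the state with both helicities zero, where
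\be
C=-\frac29\sum_I\delta_Ic_I^2 .
\ee
This agrees with \eqref{rc}, and gives an independent check on the sign and coefficient of $C$. At fixed angle, the helicity-0 amplitude behaves as $C(s^2+t^2+u^2)/8$.

Lowering the mass of a massive scalar therefore gives an amplitude that obeys both of our conditions but grows like $E^4$, and so lies outside the scope of \cite{MV,BBH,SY}. Raising all of the scalar masses gives amplitudes that obey (C1) and violate \eqref{bound1} by as much as we like, but they have $C<0$. In particular, the $E^4$ growth that comes from inserting a radion mass by hand \cite{Chivukula} is accompanied by a time advance.

\section{Conclusions}

We have derived the moduli bounds \eqref{bound1} and \eqref{bound2} from two causality conditions on the tree amplitude of a massive spin-2 particle. The restrictions on spins, parity and cubic derivatives that were inputs in \cite{BBH} are now consequences. The assumption of $E^2$ growth is replaced by the inequality $C\geq0$. Neither higher-derivative interactions nor higher-spin particles of bounded spin can lift all of the scalars above the KK scale by more than \eqref{bound1} allows without violating (C1) or (C2).

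The constant $4/3$ cannot be lowered under these assumptions, since it is attained by the solution with $E^2$ growth found in \cite{MV}. Any further improvement must use more than the single elastic amplitude studied here.

Our proof is restricted to tree level and to four-dimensional flat space. It would be interesting to see whether the bounds of \cite{SY} in other dimensions and in curved space also follow from causality. The proof also requires an upper bound on the spins, so it does not apply directly to string amplitudes or to large-$N$ confining theories. There we expect \eqref{master} to receive corrections suppressed by the higher-spin scale. Controlling them with dispersion relations would turn \eqref{bound1} into a statement about the spectrum of the full theory.

\end{document}
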